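\documentclass[11pt,twoside]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,geometry,cite}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\ev}[1]{\langle #1\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title{\textbf{Decay Beyond the Agmon Rate for Confined States\\ in Non-relativistic QED}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Pauli-Fierz model, states of energy at most $\lambda$, with $\lambda$ below the ionization threshold $\Sigma$, are known to decay pointwise at every exponential rate less than $\sqrt{\Sigma-\lambda}$. We show that this rate is never optimal. For any number of electrons, with spin and Fermi statistics, and for every coupling constant $\alpha>0$ and ultraviolet cutoff, it can be multiplied by a factor larger than one. For bounded $\Sigma-\lambda$ the factor is at least $1+c\alpha$ at weak coupling and at least $c\sqrt{\alpha/\log\alpha}$ at strong coupling. For the ground state of one spinless electron we determine the exact rate of decay to first order in $\alpha$.
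\end{abstract}

\section{Introduction}

An electron coupled to the quantized radiation field is heavier than a bare one, and a heavier particle penetrates less deeply into a classically forbidden region. The known bounds on the localization of atoms and molecules in non-relativistic QED do not show this effect, because their rate of decay is computed from the bare mass. In this paper we prove that the effect is always present, and we estimate its size.

Let $H$ be the Pauli-Fierz Hamiltonian of $N$ electrons of bare mass $1/2$, let $\Sigma$ be its ionization threshold, and let $\psi$ belong to the spectral subspace $H\le\lambda$, where $\lambda<\Sigma$. We write $|\psi(x)|$ for the norm of $\psi(x)$ in spin and Fock space. The best known result is that
\begin{equation}\label{known}
\esssup_{x\in\R^{3N}}e^{\beta|x|}|\psi(x)|<\infty
\end{equation}
whenever $\beta^2<\Sigma-\lambda$. The $L^2$-version of this bound is due to Griesemer \cite{G}, following \cite{BFS,GLL}. The pointwise bound is due to Matte \cite{M}, and Griesemer and Ku{\ss}maul \cite{GK} gave a short proof of it based on Kato's inequality. Without the field the condition on $\beta$ is optimal, as the hydrogen atom shows.

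Our main result, Theorem~\ref{main}, is that for every coupling constant $\alpha>0$, under the hypotheses of \cite{GK}, the bound \eqref{known} holds for
\begin{equation}\label{new}
\beta^2=(\Sigma-\lambda)\Big(1+\frac{\mu}{1+\Sigma-\lambda}\Big),\qquad \mu=\frac{c\,\alpha}{\log(2+\alpha)}.
\end{equation}
Here $c>0$ is independent of $\alpha$ and $\lambda$. If $\alpha$ and the ultraviolet cutoff $\Lambda$ are at least one, then $c$ depends on $N$ only.

Our second result, Theorem~\ref{sharp}, shows that the method can be sharp at weak coupling. For one spinless electron in an attractive potential, with ground state energy $E$, the exact decay rate $\beta_*$ of the ground state satisfies
\begin{equation}\label{new2}
\beta_*^2=\Sigma-E+\alpha I(\beta_0)+o(\alpha)\qquad(\alpha\to0).
\end{equation}
Here $\beta_0$ is the rate without field and $I>0$ is an explicit integral. We do not know whether \eqref{new} has the optimal order as $\alpha\to\infty$, and we do not compute $c$.

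The rate $\sqrt{\Sigma-\lambda}$ comes from Agmon's method \cite{A}, in which a weight $e^{f(x)}$ costs the energy $|\nabla f|^2$. This cost is the same with and without the field. We use weights $e^{f+Z}$ instead, where $Z$ is a component of the transverse \emph{electric} field that depends on $x$. Since $Z$ does not commute with the vector potential, the cost becomes
\begin{equation}\label{cost}
|\nabla f-\cA+\nabla Z|^2+\frac{\mathrm{const}}{\alpha}\int|\curl\cA|^2.
\end{equation}
Here $\cA$ is a classical vector potential determined by $Z$, and we choose it so as to cancel a part of $\nabla f$ at the positions of the electrons. The difficulty is the unbounded operator $\nabla Z$. It has to be controlled by $H-\Sigma$, which has no spectral gap, and the usual relative bounds lose far more than is gained in \eqref{cost}. We therefore derive bounds on the electric field from the mere fact that $H-\Sigma$ is non-negative at infinity. They are insensitive to the potential, the spin and the statistics. The final step from $L^2$ to $L^\infty$ is taken from \cite{M,GK}.

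The expectation that a larger mass improves localization is stated, for the Nelson model, in \cite{HHS}. K\"onenberg and Matte \cite{KM} obtain improved localization in Pauli-Fierz models by showing that the field increases the binding energy. That effect is already contained in $\Sigma-\lambda$, and the gain \eqref{new} comes on top of it. For confining potentials, Hiroshima and Matte \cite{HM} show that the ordinary Agmon distance governs the decay in the Nelson model, and Hiroshima and Tsujimoto \cite{HT} prove lower bounds on the spinless Pauli-Fierz ground state, with constants that do not match those of the upper bounds. Lower bounds on the effective mass of a free spinless electron at arbitrary coupling were recently given by Futakuchi \cite{F}. They concern real momenta near zero and make no statement on decay.

Several ingredients of our proofs have predecessors. Shifting the position of the electron by a field operator goes back to Pauli and Fierz \cite{PF}, and $e^Z$ is a non-unitary relative of the field translations used for trial states in \cite{F}. Lemma~\ref{domination} is an operator version of a familiar argument from statistical mechanics, where Gaussian domination is combined with a bound on a double commutator \cite{DLS}. The symmetric partition of unity in Section~\ref{sec:field} is a variant of the one in \cite{LL}. The upper bound on $\beta_*$ rests, like \cite{HT}, on Hiroshima's positivity theorem \cite{Hi00}, and it uses a drift and Jensen's inequality in the manner of Carmona and Simon \cite{CS}.

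Section~\ref{sec:model} describes the model. Section~\ref{sec:weights} reduces exponential decay to an inequality between quadratic forms, see Theorem~\ref{criterion}. The bounds on the electric field are derived in Section~\ref{sec:field}. We prove \eqref{new} in Section~\ref{sec:main} and \eqref{new2} in Section~\ref{sec:sharp}. The classical vector potential is constructed in the appendix.

\section{The Pauli-Fierz model}\label{sec:model}

We use the model and the units of \cite{GK}. The one-photon space is realized as
\[
\mathfrak h=\{h\in L^2(\R^3;\C^3):k\cdot h(k)=0\},
\]
with inner product $(\cdot,\cdot)$. Let $\FF$ be the symmetric Fock space over $\mathfrak h$, with vacuum $\Omega$. We set $\omega(k)=|k|$, $H_f=d\Gamma(\omega)$, and
\[
\phi(h)=a(h)+a^*(h),\qquad \Pi(h)=\phi(ih).
\]
The following standard bounds are used without comment:
\[
\|a(h)\psi\|\le\|\omega^{-1/2}h\|\,\|H_f^{1/2}\psi\|,\qquad
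\|a^*(h)\psi\|^2=\|a(h)\psi\|^2+\|h\|^2\|\psi\|^2 .
\]
For $\alpha,\Lambda>0$, $\xi\in\R^3$ and $i=1,2,3$ let
\[
[G_i(\xi)](k)=\sqrt\alpha\,1_{|k|\le\Lambda}\,|k|^{-1/2}e^{-ik\cdot\xi}\,\big(e_i-k_ik/|k|^2\big).
\]
Let $\HH'=(\C^2)^{\otimes N}\otimes\FF$, and let $\HH^-\subset L^2(\R^{3N};\HH')$ be the subspace of vectors that are antisymmetric in the electrons. On $\HH^-$ we consider
\begin{equation}\label{H}
H=(p+A)^2+\tfrac g2\,\sigma\cdot B+V+H_f .
\end{equation}
The vectors $p=-i\nabla$, $A$, $B$ and $\sigma$ have $3N$ components, with $A_j=\phi(G(x_j))$, $B_j=\phi(\curl G(x_j))$, and $\sigma_j$ the Pauli matrices of the $j$th electron. The number $g\in\R$ is arbitrary, the usual value being $2$. The potential is
\[
V(x)=\sum_jv(x_j)+\sum_{i<j}w(x_i-x_j),
\]
with real $v,w\in L^2(\R^3)+L^\infty(\R^3)$ and $w$ even.

The operator $H$ is bounded below and self-adjoint on the domain of $p^2+H_f$ \cite{Hi02,HH}. Hence the two operators have the same form domain $Q\subset\HH^-$, with equivalent form norms. We write $\ev T_\psi=\ev{\psi,T\psi}$, understood in form sense, and we drop the index if $\psi$ is clear from the context. Let $E=\inf\sigma(H)$ and $P_\lambda=1_{(-\infty,\lambda]}(H)$. Let $Q_R$ consist of all $\psi\in Q$ that vanish for $|x|<R$, so that $Q_0=Q$, and set
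\[
\Sigma_R=\inf_{\psi\in Q_R,\ \|\psi\|=1}\ev H_\psi,\qquad
\Sigma=\lim_{R\to\infty}\Sigma_R,\qquad
q_R(\psi)=\ev{H-\Sigma_R}_\psi .
\]
Then $\Sigma$ is the ionization threshold of \cite{G,GK}, and $q_R\ge0$ on $Q_R$. Trial states $\varphi\otimes\Omega$, with $\varphi$ a translate of a fixed test function, show that $\Sigma\le C_V+4\pi N\alpha\Lambda^2$. In particular there is a constant $C$, independent of $R$, such that
\begin{equation}\label{crude}
\ev{H_f+1}_\psi\le C\big(q_R(\psi)+\|\psi\|^2\big),\qquad\psi\in Q_R .
\end{equation}
From \cite{M}, see also \cite[Section 5]{GK}, we quote that for all $\beta\ge0$ the operator
\begin{equation}\label{mapping}
e^{\beta|\cdot|}e^{-H}e^{-\beta|\cdot|}:\HH^-\longrightarrow L^\infty(\R^{3N};\HH')
\end{equation}
is bounded.

\medskip
The real subspace $\rr=\{h\in\mathfrak h:h(-k)=\overline{h(k)}\}$ contains the components of $G(\xi)$ and $\curl G(\xi)$, and the inner product is real on $\rr$. Thus the fields $\phi(h)$, $h\in\rr$, commute with each other, and so do the fields $\Pi(h)$, $h\in\rr$. The latter are the components of the transverse electric field. To $h\in\rr$ we associate the classical vector potential
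\begin{equation}\label{classical}
\cA_h(\xi)=2\big(G(\xi),h\big)=2\sqrt\alpha\int_{|k|\le\Lambda}e^{ik\cdot\xi}|k|^{-1/2}h(k)\,dk\ \in\R^3 .
\end{equation}
For $x\in\R^{3N}$ we put $\cA_h(x)=(\cA_h(x_1),\dots,\cA_h(x_N))$.

A \emph{profile} is a map $z:\R^{3N}\to\rr$ that is invariant under permutations of $x_1,\dots,x_N$ and that is smooth and bounded, with bounded derivatives, in the norm $\|(\omega^{-3/2}+\omega^{1/2})\,\cdot\,\|$. A profile defines the fibered operators $\Pi(z)=\Pi(z(x))$ and
\[
W_z=\Pi(\nabla z(x))-\cA_{z(x)}(x).
\]
The $3N$ components of $W_z$ commute with each other and with $\Pi(z)$.

We need two families of Weyl operators. Both leave each $Q_R$ invariant, with form norms growing at most linearly in $s\in\R$. First, for a profile $z$ and $U=e^{is\Pi(z)}$, the canonical commutation relations give
\begin{equation}\label{weyl1}
U^*(p+A)U=p+A+sW_z,\qquad U^*a(k)U=a(k)-sz(k),\qquad U^*BU=B-s\mathcal B_z,
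\end{equation}
where $\mathcal B_z$ is a bounded $\R^{3N}$-valued function of $x$. Second, if $\omega h$ is a profile, then $e^{is\phi(h)}$ commutes with $A$ and $B$, and it shifts $p$ by $s\phi(\nabla h)$ and $a(k)$ by $ish(k)$. Therefore
\begin{equation}\label{weyl2}
\begin{split}
\ev H_{e^{is\phi(h)}\psi}=\ev H_\psi&+s\Big(\ev{\Pi(\omega h)}_\psi+2\re\ev{(p+A)\psi,\phi(\nabla h)\psi}\Big)\\
&+s^2\Big(\ev{(h,\omega h)}_\psi+\|\phi(\nabla h)\psi\|^2\Big).
\end{split}
\end{equation}

\section{Weights depending on the electric field}\label{sec:weights}

This section contains the general part of the argument. We extend the IMS localization formula to functions of the electric field, and we deduce a criterion for exponential decay.

\begin{Lemma}\label{IMS}
Let $z$ be a profile and $Z=\Pi(z)$. Let $f:\R^{3N}\to\R$ be smooth and permutation invariant, with $f$ and $\nabla f$ bounded. Let $\gamma:\R\to\R$ be a constant plus a Schwartz function. Then $F=e^f\gamma(Z)$ leaves each $Q_R$ invariant, and for $\psi\in Q$
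\[
\re\ev{F^2\psi,H\psi}=\ev H_{F\psi}-\big\|e^f\big(\gamma(Z)\nabla f+\gamma'(Z)W_z\big)\psi\big\|^2-\big\|e^f\gamma'(Z)(z,\omega z)^{1/2}\psi\big\|^2 .
\]
\end{Lemma}

\begin{proof}
Up to a constant, $\gamma(Z)$ is a Fourier integral of the operators $e^{isZ}$. This proves the invariance of $Q_R$ and, by \eqref{weyl1}, the following identities on $Q$:
\begin{gather*}
[p+A,F]=-ie^f\big(\gamma(Z)\nabla f+\gamma'(Z)W_z\big),\\
[a(k),F]=ie^f\gamma'(Z)z(k),\qquad [B,F]=ie^f\gamma'(Z)\mathcal B_z .
\end{gather*}
These commutators commute with $F$. So if $D$ is a component of $p+A$ or of $a(k)$, then
\[
\re\ev{DF^2\psi,D\psi}=\|FD\psi\|^2+2\re\ev{[D,F]\psi,FD\psi}=\|DF\psi\|^2-\|[D,F]\psi\|^2 .
\]
Summing over the components, and integrating against $\omega(k)\,dk$ in the second case, we obtain the contributions of $(p+A)^2$ and $H_f$. Since $\ev{F\psi,\sigma\cdot[B,F]\psi}$ is purely imaginary, $\re\ev{F^2\psi,\sigma\cdot B\psi}=\ev{\sigma\cdot B}_{F\psi}$. Finally, $V$ commutes with $F$.
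\end{proof}

Let $n(x)=x/|x|$. The precise form of the cost \eqref{cost} is
\[
Y_z(\psi)=\|(n+W_z)\psi\|^2+\ev{(z,\omega z)}_\psi .
\]

\begin{Theorem}\label{criterion}
Let $\lambda<\Sigma$ and $\beta>0$. Suppose there are a profile $z$ and numbers $0\le\theta<1$ and $0\le d<\Sigma-\lambda$ such that, for all large $R$ and all $\psi\in Q_R$,
\begin{equation}\label{hyp}
\beta^2Y_z(\psi)\le\theta\,q_R(\psi)+d\,\|\psi\|^2 .
\end{equation}
Then $e^{\beta|\cdot|}P_\lambda$ is bounded on $\HH^-$, and bounded from $\HH^-$ to $L^\infty(\R^{3N};\HH')$.
\end{Theorem}

\noindent\emph{Remark:} The choice $z=0$ gives back the results of \cite{G,M,GK}. The modification of $H$ near the origin in the proof follows \cite{G}.

\begin{proof}
Let $R\ge1$ and $L>3R$. Constants $C$ in this proof are independent of $R$ and $L$. Choose $b\in C_0^\infty((2R,\infty))$ with $0\le b\le\beta$, $|b'|\le2\beta/R$ and $b=\beta$ on $[3R,L]$. We regard $b$ as a function of $|x|$. Choose a real $\vartheta\in C_0^\infty(\R)$, independent of $L$, with $|\vartheta'|\le1$ and $\vartheta(s)=s$ for $|s|\le R$. Set
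\[
f(x)=\int_0^{|x|}b(r)\,dr,\qquad Z=\Pi(bz),\qquad W=W_{bz},\qquad F=e^{f+\vartheta(Z)} .
\]
By Lemma~\ref{IMS}, $\re\ev{F^2\psi,H\psi}=\ev H_{F\psi}-Y(F\psi)$, where
\[
Y(\varphi)=\|(\nabla f+\vartheta'(Z)W)\varphi\|^2+\|\vartheta'(Z)\,b\,(z,\omega z)^{1/2}\varphi\|^2 .
\]
All operators in this expression commute. Since $|\vartheta'|\le 1$ and $|1-\vartheta'(s)|\le2|s|/R$,
\[
|\nabla f+\vartheta'(Z)W|^2\le|\nabla f+W|^2+4\beta R^{-1}|Z|\,|W| .
\]
Moreover $\nabla f+W=b\,(n+W_z)+b'n\,\Pi(z)$. It follows that
\[
Y(\varphi)\le\beta^2Y_z(\varphi)+CR^{-1}\ev{H_f+1}_\varphi .
\]
By \eqref{hyp}, \eqref{crude} and $\theta<1$ we conclude that, for large $R$,
\begin{equation}\label{outside}
\ev H_\varphi-Y(\varphi)\ge(\Sigma_R-d-C/R)\|\varphi\|^2,\qquad\varphi\in Q_R .
\end{equation}

Let $1_{2R}$ be the characteristic function of $\{|x|\le2R\}$, let $K=H+(\Sigma-E)1_{2R}$, and let $3\delta=\Sigma-\lambda-d$. Choose smooth radial functions with $j_1^2+j_2^2=1$, $|\nabla j_i|\le C/R$, $j_2=0$ for $|x|\le R$ and $j_2=1$ for $|x|\ge2R$. Then $Y(\varphi)=Y(j_2\varphi)$. The ordinary IMS formula and \eqref{outside} show that, for all $\varphi\in Q$,
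\[
\ev K_\varphi-Y(\varphi)\ge\Sigma\|j_1\varphi\|^2+\ev H_{j_2\varphi}-Y(j_2\varphi)-CR^{-2}\|\varphi\|^2\ge(\lambda+2\delta)\|\varphi\|^2 ,
\]
provided $R$ is large. We fix such an $R$, independent of $L$. In particular $K\ge\lambda+2\delta$.

Let $\re\zeta\le\lambda+\delta$, $\varphi\in\HH^-$ and $\psi=(K-\zeta)^{-1}1_{2R}\varphi$. Since $F1_{2R}=1_{2R}$,
\[
\delta\|F\psi\|^2\le\re\ev{F^2\psi,(K-\zeta)\psi}\le\|F\psi\|\,\|\varphi\| .
\]
We have $F\ge e^{f-\|\vartheta\|_\infty}$ and $f\ge\beta(\min\{|x|,L\}-3R)$. Letting $L\to\infty$ we obtain
\begin{equation}\label{resolvent}
\sup_{\re\zeta\le\lambda+\delta}\big\|e^{\beta|\cdot|}(K-\zeta)^{-1}1_{2R}\big\|<\infty .
\end{equation}

We may assume $\lambda\ge E$. For $\zeta\notin[E,\lambda]$ define $S(\zeta)=(\zeta-H)^{-1}P_\lambda$ by the functional calculus. Then
\[
(\Sigma-E)(K-\zeta)^{-1}1_{2R}\,S(\zeta)=S(\zeta)+(K-\zeta)^{-1}P_\lambda .
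\]
We integrate this over a contour around $[E,\lambda]$ in the half plane $\re\zeta\le\lambda+\delta$. The right side gives $2\pi iP_\lambda$, so $e^{\beta|\cdot|}P_\lambda$ is bounded by \eqref{resolvent}. As in \cite{M,GK}, the pointwise bound now follows from \eqref{mapping} and
\[
e^{\beta|\cdot|}P_\lambda=\big[e^{\beta|\cdot|}e^{-H}e^{-\beta|\cdot|}\big]\big[e^{\beta|\cdot|}P_\lambda\big]\big[e^HP_\lambda\big].\qedhere
\]
\end{proof}

\section{Bounds on the electric field}\label{sec:field}

To verify \eqref{hyp} we must estimate the electric field in terms of $q_R$, with additive errors much smaller than the one in \eqref{crude}. We begin with components of the field that do not depend on $x$.

\begin{Lemma}\label{domination}
Let $h\neq0$ be a constant profile, let $\varrho=(h,\omega^{-1}h)$, and let $\psi\in Q_R$.
\begin{enumerate}
\item[(i)] We have $|\ev{\Pi(h)}_\psi|\le2\sqrt{\varrho\,q_R(\psi)}\,\|\psi\|$.
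\item[(ii)] If $|\cA_h(x)|^2+(h,\omega h)\le\Gamma$ for all $x$ in the support of $\psi$, then
\[
\|\Pi(h)\psi\|^2\le4\varrho\,q_R(\psi)+2\sqrt{\varrho\,\Gamma}\,\|\psi\|^2 .
\]
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $Z=\Pi(h)$. We apply \eqref{weyl2} to $\omega^{-1}h$ and use that $q_R\ge0$ on $Q_R$. This gives
\begin{equation}\label{gauss}
q_R(\varphi)+s\ev Z_\varphi+s^2\varrho\|\varphi\|^2\ge0,\qquad\varphi\in Q_R,\ s\in\R,
\end{equation}
which implies (i).

To prove (ii), let $\gamma>0$ be such that $\gamma^2$ is the centered Gaussian density of variance $\tau$, and let $\psi_t=\gamma(Z-t)\psi$. We have $\int(\gamma')^2=1/(4\tau)$ and $W_h=-\cA_h$. Lemma~\ref{IMS}, integrated over $t\in\R$, therefore shows that
\[
\int q_R(\psi_t)\,dt=q_R(\psi)+\frac1{4\tau}\big\langle|\cA_h|^2+(h,\omega h)\big\rangle_\psi
\]
for $\psi\in D(H)$. By approximation and Fatou's lemma, the inequality $\le$ holds for all $\psi\in Q$. For $\psi\in Q_R$ we have $\psi_t\in Q_R$, and \eqref{gauss} with $s=-t/(2\varrho)$ reads
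\[
4\varrho\,q_R(\psi_t)\ge\|Z\psi_t\|^2-\|(Z-t)\psi_t\|^2 .
\]
Integration over $t$ yields
\[
\|Z\psi\|^2-\tau\|\psi\|^2\le4\varrho\,q_R(\psi)+\varrho\,\Gamma\tau^{-1}\|\psi\|^2 .
\]
It remains to choose $\tau=\sqrt{\varrho\,\Gamma}$.
\end{proof}

We now define the profile to be used in Theorem~\ref{criterion}. In the rest of this section and in the next one, $C$ denotes constants that depend on $N$ only. Let $\ell\ge1$, and let $M\ge1$ be an integer such that
\[
\kappa:=2M/\ell\le\Lambda .
\]
Set $\eta=e^{-c_0M}$, with the absolute constant $c_0>0$ of Lemma~\ref{construction}. That lemma provides a measurable, permutation invariant family $z_0(y)\in\rr$, $y\in\R^{3N}\setminus\{0\}$, with
\begin{align}
|[z_0(y)](k)|&\le C\alpha^{-1/2}\ell^3|k|^{1/2}(1+\ell|k|)^{-4}\,1_{|k|\le\kappa},\label{z0a}\\
\big|\cA_{z_0(y)}(\xi)-y_j/|y|\big|&\le C(\eta+\ell/|y|)\qquad\text{if }|\xi-y_j|\le2\ell .\label{z0b}
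\end{align}
Fix a real, radial, $L^2$-normalized function $\chi_1\in C_0^\infty(\R^{3N})$ supported in the unit ball, and let $\chi(x)=\ell^{-3N/2}\chi_1(x/\ell)$. We define
\begin{equation}\label{defz}
z_1=\chi^2*z_0,\qquad z=\chi^2*z_1,\qquad u=\chi^2*(n\cdot\nabla z_1).
\end{equation}
These are profiles. Each derivative costs a factor $\ell^{-1}$, so \eqref{z0a} implies, for $-3/2\le s\le1/2$ and uniformly on $\R^{3N}$,
\begin{equation}\label{norms}
\ell^{-2}\|\omega^sz\|^2+\|\omega^s\nabla z_1\|^2+\|\omega^su\|^2+\ell^2\|\omega^s\nabla u\|^2\le C\alpha^{-1}\ell^{-2s}.
\end{equation}

\begin{Lemma}\label{screening}
If $R$ is large enough, depending on all parameters, then for all normalized $\psi\in Q_R$, with $q=q_R(\psi)$,
\begin{align}
Y_z(\psi)&\le C\big(\eta^2+(q+1)\ell/\alpha\big),\label{quadratic}\\
|\ev{n\cdot(n+W_z)}|&\le|\ev{\Pi(u)}|+C\eta+\sqrt{q\ell/\alpha},\label{cross}\\
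|\ev{\Pi(u)}|&\le C\sqrt{(q+\ell^{-2})\ell/\alpha}.\label{linear}
\end{align}
\end{Lemma}

\begin{proof}
We write $n+W_z=r+\Pi(\nabla z)$ with $r(x)=n(x)-\cA_{z(x)}(x)$. The vector $z(x)$ is an average of the $z_0(y)$ over $|y-x|\le2\ell$. Hence \eqref{z0b} shows that $|r(x)|\le C\eta$ for $|x|\ge R$, if $R$ is large.

The form $q_R$ is known to be non-negative on antisymmetric vectors only, so the electrons must be localized in a symmetric way. Let
\[
J_y(x)=\Big(\frac1{N!}\sum_{\pi}\chi(x-\pi y)^2\Big)^{1/2},
\]
where $\pi$ runs over the permutations of $y_1,\dots,y_N$. This function is Lipschitz and permutation invariant in $x$, so $J_y\psi\in Q_R$. We have $\int J_y^2\,dy=1$ and, by the Cauchy-Schwarz inequality, $\int|\nabla J_y|^2\,dy\le\|\nabla\chi\|^2$. The ordinary IMS formula gives
\begin{equation}\label{local}
\int q_R(J_y\psi)\,dy\le q+C\ell^{-2}.
\end{equation}
In an integral against a permutation invariant function of $y$, we may replace $\chi(x-y)^2$ by $J_y(x)^2$. This applies to $\sum_m|\Pi(\partial_mz_1(y))\psi(x)|^2$. Hence, by Jensen's inequality,
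\begin{equation}\label{jensen}
\|\Pi(\nabla z)\psi\|^2\le\sum_{m=1}^{3N}\int\|\Pi(\partial_mz_1(y))J_y\psi\|^2\,dy .
\end{equation}

Fix $m$ and $y$ with $J_y\psi\ne0$, so that $|y|\ge R-\ell$, and let $h=\partial_mz_1(y)$. If $x$ is in the support of $J_y$, then for each $i$ there is a $j$ with $|x_i-y_j|\le\ell$. Since $\partial_m(\chi^2)$ has integral zero,
\[
\cA_h(x_i)=\int\partial_m(\chi^2)(y-y')\,\Big[\cA_{z_0(y')}(x_i)-\frac{y_j}{|y|}\Big]dy' .
\]
By \eqref{z0b}, the bracket is bounded by $C\eta$ for $|y-y'|\le\ell$ and $R$ large. In view of \eqref{norms} and $\ell\ge1$, Lemma~\ref{domination}\,(ii) thus applies to $h$ and $J_y\psi$ with $\varrho\le C\ell/\alpha$ and $\Gamma=C(\eta^2+\ell/\alpha)$. From \eqref{jensen} and \eqref{local} we obtain
\[
\|\Pi(\nabla z)\psi\|^2\le C\big(\eta^2+(q+1)\ell/\alpha\big).
\]
Since $|r|\le C\eta$ and $(z,\omega z)\le C\ell/\alpha$, this proves \eqref{quadratic}.

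For $|x|\ge R$ the difference
\[
n(x)\cdot\nabla z(x)-u(x)=\int\chi(x-y)^2\,(n(x)-n(y))\cdot\nabla z_1(y)\,dy
\]
is $O(1/R)$ in the norm of profiles. By \eqref{crude} it contributes $O(1/R)\sqrt{q+1}$ to the left side of \eqref{cross}, which proves \eqref{cross} for large $R$.

Finally, $n\cdot\nabla z_1$ is permutation invariant. So Lemma~\ref{domination}\,(i) gives
\[
|\ev{\Pi(u)}_\psi|\le\int\big|\ev{\Pi(n(y)\cdot\nabla z_1(y))}_{J_y\psi}\big|\,dy\le C\sqrt{\ell/\alpha}\int\sqrt{q_R(J_y\psi)}\,\|J_y\psi\|\,dy ,
\]
and \eqref{linear} follows from \eqref{local} and the Cauchy-Schwarz inequality.
\end{proof}

At $q=0$ the right side of \eqref{linear} is small only if $\ell\gg1/\alpha$. For weak coupling the next lemma removes this restriction, at the price of a constant that depends on the potential.

\begin{Lemma}\label{weak}
There is a constant $C'$, depending only on $N,\Lambda,g,V$ and $M$, such that for $\alpha\le1$ and $\kappa\le1$, in the situation of Lemma~\ref{screening},
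\[
|\ev{\Pi(u)}|\le C'\big(\sqrt\kappa+\sqrt{q\ell/\alpha}\big).
\]
\end{Lemma}

\begin{proof}
If $q\ge\kappa$, then $q\ge\ell^{-2}$ and the claim follows from \eqref{linear}. So let $q\le\kappa$. The potential is infinitesimally form bounded with respect to $-\Delta$. Together with the diamagnetic inequality $|\nabla|\psi||\le|(p+A)\psi|$, see \cite[Theorem 2.1]{GK}, and the bound on $\Sigma$, this gives
\begin{equation}\label{apriori}
\|(p+A)\psi\|^2+\ev{H_f}\le2\ev H+C'\le C' .
\end{equation}

We factor $\FF=\FF_>\otimes\FF_<$ according to $|k|>\kappa$ and $|k|\le\kappa$, and we split $G$, $A$, $B$ and $H_f$ accordingly. Let $H_>$ be given by \eqref{H} with $A_>$, $B_>$ and $H_{f,>}$. In states $\varphi\otimes\Omega_<$ the forms of $H$ and $H_>+4\pi N\alpha\kappa^2$ agree. Since $H_>$ acts trivially on $\FF_<$, an expansion in an orthonormal basis of $\FF_<$ shows that
\[
q_>(\varphi):=\ev{H_>+4\pi N\alpha\kappa^2-\Sigma_R}_\varphi\ge0\qquad\text{for all }\varphi\in Q_R .
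\]
Let $\cE=\ev{H_{f,<}}_\psi$. Then
\[
\|a(G_<)\psi\|+|\ev{\sigma\cdot B_<}|\le C\sqrt{\alpha\kappa\cE},\qquad\|A_<\psi\|^2\le C\alpha(\kappa\cE+\kappa^2).
\]
In particular $\|(p+A_>)\psi\|\le C'$ by \eqref{apriori}. Since $G_<$ is divergence free,
\begin{align*}
q&=q_>(\psi)-4\pi N\alpha\kappa^2+\cE+4\re\ev{(p+A_>)\psi,a(G_<)\psi}+\|A_<\psi\|^2+\tfrac g2\ev{\sigma\cdot B_<}\\
&\ge q_>(\psi)+\tfrac12\cE-C'\alpha\kappa .
\end{align*}
Thus $q_>(\psi)\le q+C'\alpha\kappa$ and $\cE\le C'\kappa$, and hence $\|A_<\psi\|\le C'\sqrt\alpha\,\kappa$.

Let $h=\omega^{-1}u$, which is supported in $|k|\le\kappa$. By \eqref{norms} and $\ell\kappa=2M$,
\[
(h,\omega h)\le C\ell/\alpha,\qquad\|\phi(\nabla h)\psi\|^2\le C\alpha^{-1}(\ell\cE+1)\le C'/\alpha .
\]
Both $q_R(e^{is\phi(h)}\psi)$ and $q_>(e^{is\phi(h)}\psi)$ are non-negative quadratic polynomials in $s$. The first is given by \eqref{weyl2}. In the second, $A$ is replaced by $A_>$ and the two terms containing $\omega h$ are absent. The discriminants of these polynomials yield
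\begin{align*}
\big|\ev{\Pi(u)}+2\re\ev{(p+A)\psi,\phi(\nabla h)\psi}\big|&\le C'\sqrt{q\ell/\alpha},\\
\big|2\re\ev{(p+A_>)\psi,\phi(\nabla h)\psi}\big|&\le C'\sqrt{q/\alpha+\kappa}.
\end{align*}
Since $|\ev{A_<\psi,\phi(\nabla h)\psi}|\le C'\kappa$, the lemma follows by subtraction.
\end{proof}

\section{Improved pointwise bounds on confined states}\label{sec:main}

We now combine Theorem~\ref{criterion} with the bounds of the previous section to prove our main result.

\begin{Theorem}\label{main}
Let $H$ be the Hamiltonian \eqref{H}, with arbitrary $N\ge1$, $\alpha,\Lambda>0$ and $g\in\R$. There is a number $\mu>0$ such that, for all $\lambda<\Sigma$ and all $\beta\ge0$ with
\[
\beta^2\le(\Sigma-\lambda)\Big(1+\frac\mu{1+\Sigma-\lambda}\Big),
\]
the operator $e^{\beta|\cdot|}P_\lambda$ is bounded on $\HH^-$, and bounded from $\HH^-$ to $L^\infty(\R^{3N};\HH')$. Each of the following two values is admissible:
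\begin{enumerate}
\item[(i)] $\mu=c_N\min\big\{\alpha^2,\ \alpha,\ \alpha\Lambda/\log(2+\alpha)\big\}$, where $c_N>0$ depends only on $N$.
\item[(ii)] $\mu=c\,\alpha/\log(2+\alpha)$, where $c>0$ depends only on $N,\Lambda,g$ and $V$.
\end{enumerate}
\end{Theorem}

\noindent\emph{Remark:} Since $P_\lambda=0$ for $\lambda<E$, the rate $\sqrt{\Sigma-\lambda}$ is improved by a fixed factor larger than one for all $\lambda<\Sigma$ at once. In particular, \eqref{known} always holds at the endpoint $\beta=\sqrt{\Sigma-\lambda}$. For $\alpha=0$ this fails, for example, for the excited states of hydrogen.

\begin{proof}
Suppose that $\ell$, $M$ and $\varepsilon>0$ are such that the profile $z$ of \eqref{defz} satisfies
\begin{equation}\label{two}
Y_z(\psi)\le\varepsilon(q+1),\qquad|\ev{n\cdot(n+W_z)}_\psi|\le\tfrac14+\sqrt{\varepsilon q}
\end{equation}
for all large $R$ and all normalized $\psi\in Q_R$, with $q=q_R(\psi)$. We claim that $\mu=1/(16\varepsilon)$ is then admissible. Let
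\[
d_0=\Sigma-\lambda,\qquad\delta=\frac\mu{1+d_0},\qquad\beta^2=d_0(1+\delta),\qquad t=\frac{2\delta}{1+2\delta}.
\]
It suffices to treat this value of $\beta$. We have $(1+\delta)t\le2\delta$, and hence $\beta^2t\varepsilon\le1/8$. From $n+W_{tz}=(1-t)n+t(n+W_z)$ and \eqref{two} we get
\[
Y_{tz}(\psi)\le(1-t)^2+\tfrac12t(1-t)+2t(1-t)\sqrt{\varepsilon q}+t^2\varepsilon(q+1).
\]
Moreover,
\[
2\beta^2t(1-t)\sqrt{\varepsilon q}\le\tfrac14q+4\beta^4t^2(1-t)^2\varepsilon\le\tfrac14q+\tfrac12\beta^2t(1-t).
\]
Since $(1+\delta)(1-t)=1-t/2$ and $(1+\delta)\varepsilon t^2\le t/8$, it follows that
\[
\beta^2Y_{tz}(\psi)\le\tfrac38q+\beta^2(1-t+\varepsilon t^2)\le\tfrac38q+d_0\big(1-\tfrac38t\big).
\]
So Theorem~\ref{criterion} applies to the profile $tz$, and the claim is proved. It remains to arrange \eqref{two}. Let $C$ be the constant of Lemma~\ref{screening}.

(i) Let $M=\lceil C_1\log(2+\alpha)\rceil$, where $C_1=C_1(N)$ is so large that $C\eta\le1/8$ and $\eta^2\le1/\alpha$ for all $\alpha>0$. Let
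\[
\ell=\max\{1,\ 64C^2/\alpha,\ 2M/\Lambda\}.
\]
Then $\kappa\le\Lambda$ and $C(\alpha\ell)^{-1/2}\le1/8$. Lemma~\ref{screening} gives \eqref{two} with $\varepsilon=C_2\ell/\alpha$, where $C_2$ depends only on $N$. This proves (i).

(ii) For $\alpha\ge1$ the assertion follows from (i). For $\alpha\le1$ we fix $M=M(N)$ with $C\eta\le1/8$. We then fix $\ell$, independent of $\alpha$, so large that $\kappa\le\min\{1,\Lambda\}$ and $C'\sqrt\kappa\le1/8$, with $C'$ from Lemma~\ref{weak}. That lemma, \eqref{quadratic} and \eqref{cross} give \eqref{two} with $\varepsilon=C''/\alpha$, where $C''$ is independent of $\alpha$.
\end{proof}

\section{The exact rate of decay at weak coupling}\label{sec:sharp}

In this section we show that, for one spinless electron, Theorem~\ref{criterion} gives the true rate of decay up to an error $o(\alpha)$. Let $N=1$ and $g=0$. The spin then plays no role and is dropped. We assume that
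\begin{equation}\label{vass}
v\le0,\qquad\lim_{|x|\to\infty}v(x)=0,\qquad\inf\sigma(-\Delta+v)=-\beta_0^2\quad\text{with }\beta_0>0 .
\end{equation}
This includes the Coulomb potential. By \cite{GLL,Hi00}, $E$ is a simple eigenvalue of $H$. Let $\psi_0$ be the ground state and
\[
\beta_*=\sup\Big\{\beta:\ \esssup_xe^{\beta|x|}|\psi_0(x)|<\infty\Big\}.
\]
With $\nu(k)=|k|+|k|^2$ we define
\[
I(\beta)=4\beta^2\int_{|k|\le\Lambda}\frac{1-k_3^2/|k|^2}{|k|}\ \frac{\nu(k)}{\nu(k)^2+4\beta^2k_3^2}\,dk .
\]

\begin{Theorem}\label{sharp}
Let $N=1$ and $g=0$, and assume \eqref{vass}. Then, as $\alpha\to0$ with $\Lambda$ and $v$ fixed,
\[
\beta_*^2=\Sigma-E+\alpha I(\beta_0)+o(\alpha).
\]
\end{Theorem}

\noindent\emph{Remark:} It follows that the order $\alpha$ in Theorem~\ref{main}\,(ii) cannot be improved in general as $\alpha\to0$. For $\beta\to0$ the quotient $I(\beta)/\beta^2$ increases to $\frac{32\pi}3\log(1+\Lambda)$. In our units this is the first-order coefficient of the ratio of effective to bare mass \cite{HS}. So, to this order, the effective mass determines the rate in the limit of weak binding, and it overestimates the rate otherwise.

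\begin{proof}
For a unit vector $n$ let
\[
d\rho(k)=|[n\cdot G(x)](k)|^2\,dk=\alpha\,1_{|k|\le\Lambda}\,|k|^{-1}\big(1-(n\cdot k)^2/|k|^2\big)\,dk .
\]
By rotation invariance, none of the $\rho$-integrals below depends on $n$.

\medskip\noindent\emph{Lower bound on $\beta_*$.} Fix $\kappa>0$ and $0<\theta<1$. For normalized $\psi\in Q_R$ let $T=\ev{p^2+H_f}_\psi$. We write $\cO$ for any quantity whose modulus is at most $C\sqrt\alpha\,(T+\alpha)$ for small $\alpha$ and $R\ge R_0(\alpha)$, with $C$ independent of $\alpha$, $R$ and $\psi$. If $\sup_x\|(1+\omega^{-1/2})h(x)\|=O(\sqrt\alpha)$, then $\|a(h)\psi\|=O(\sqrt{\alpha T})$, and hence
\begin{equation}\label{small}
\|\phi(h)\psi\|^2=\ev{\|h\|^2}+\cO,\qquad\ev{p_i\psi,a(h)\psi}=\cO .
\end{equation}
Since $G$ is divergence free and $v$ vanishes at infinity, it follows that $\ev H=T+4\pi\alpha\Lambda^2+\cO$. The infimum of $T$ over normalized vectors in $Q_R$ is zero. Therefore
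\begin{equation}\label{Sigma}
\Sigma=4\pi\alpha\Lambda^2+O(\alpha^{3/2}),\qquad q_R(\psi)=T+\cO .
\end{equation}
The diamagnetic inequality and a trial state without photons give $0\le E+\beta_0^2\le4\pi\alpha\Lambda^2$. Thus $\Sigma-E\to\beta_0^2$ as $\alpha\to0$.

With $n=n(x)$ we define, for $|x|\ge1$,
\[
z(x)=w\;n\cdot G(x),\qquad w(k)=\frac{2\nu(k)\,1_{|k|\ge\kappa}}{\nu(k)^2+4\beta_0^2(n\cdot k)^2},\qquad u(x)=-2i(n\cdot k)z(x).
\]
After a smooth cutoff near $x=0$, both $z$ and $u$ are profiles. Derivatives of $n$ are $O(1/R)$ on the support of $\psi$, so they contribute terms $\cO$ if $R_0(\alpha)$ is large enough. Up to such terms, $\nabla$ acts on $z$ and $u$ as multiplication by $-ik$. We have $\cA_z=O(\alpha)$ and $n\cdot\cA_{z(x)}(x)=2\int w\,d\rho$. Hence, by \eqref{small},
\begin{equation}\label{Yweak}
Y_z(\psi)=1-\int(4w-\nu w^2)\,d\rho+\ev{\Pi(u)}+\cO .
\end{equation}

To estimate $\ev{\Pi(u)}$ let $h=u/\nu$. Integration by parts and \eqref{small} give
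\[
2\re\ev{p\psi,\phi(\nabla h)\psi}=4\re\ev{p\psi,a(\nabla h)\psi}-\ev{\Pi(\Delta h)}=\ev{\Pi(|k|^2h)}+\cO .
\]
We apply \eqref{weyl2} to the non-negative operator $p^2+H_f$ in place of $H$. For $s$ in a bounded set we find
\[
0\le T+s\ev{\Pi(u)}+s^2(u,\nu^{-1}u)+\cO .
\]
We choose $s=-\beta^2/\theta$ and insert the result in \eqref{Yweak}. For $\beta$ in a bounded set this yields
\[
\beta^2Y_z(\psi)\le\theta T+\beta^2-\alpha I_{\kappa,\theta}(\beta)+\cO,
\]
where
\[
I_{\kappa,\theta}(\beta)=\frac{\beta^2}\alpha\int\Big(4w-\nu w^2-\frac{4\beta^2(n\cdot k)^2}{\theta\nu}\,w^2\Big)d\rho .
\]
This function is independent of $\alpha$ and continuous in $\beta$ and $\theta$. For $\beta=\beta_0$ and $\theta=1$ the integrand equals $2w$, so $I_{\kappa,1}(\beta_0)\to I(\beta_0)$ as $\kappa\to0$.

Given $J<I(\beta_0)$, we can thus fix $\kappa$ and $\theta<1$ with $I_{\kappa,\theta}(\beta_0)>J$. Let $\beta^2=\Sigma-E+\alpha J$, so that $\beta\to\beta_0$. For small $\alpha$, by \eqref{Sigma},
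\[
\beta^2Y_z(\psi)\le\tfrac{1+\theta}2\,q_R(\psi)+\Sigma-E-\alpha\big(I_{\kappa,\theta}(\beta)-J\big)+C\alpha^{3/2}.
\]
Hence Theorem~\ref{criterion} applies with $\lambda=E$, and $\beta_*^2\ge\Sigma-E+\alpha J$ for small $\alpha$.

\medskip\noindent\emph{Upper bound on $\beta_*$.} We represent $\FF$ as the $L^2$-space of a probability measure, in such a way that $\Omega=1$ and that the $\Pi(h)$, $h\in\rr$, are centered Gaussian random variables of variance $\|h\|^2$. We use two known facts. First, $e^{-tH}$ improves positivity in this representation \cite{Hi00}, so we may assume $\psi_0>0$. Second, the Feynman-Kac formula \cite{Hi97,HiHi}, applied to a vector without photons, reads
\begin{equation}\label{FK}
\big(e^{-tH}\varphi\otimes\Omega\big)(x)=\mathbb E\Big[e^{-\int_0^tv(X_s)ds}\,e^{-\|K_t\|^2/2}\,e^{\Pi(U_t)-\|U_t\|^2/2}\,\varphi(X_t)\Big].
\end{equation}
Here $X_t=x+\sqrt2\,\mathsf B_t$ with a standard Brownian motion $\mathsf B$ in $\R^3$, and
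\[
K_t=\int_0^t\mathsf j_sG(X_s)\cdot dX_s,\qquad U_t=\int_0^te^{-s\omega}G(X_s)\cdot dX_s\in\rr
\]
are It\^o integrals. The $\mathsf j_s$ are the usual Euclidean isometries. They act fiberwise in $k$ and satisfy $\mathsf j_s^*\mathsf j_{s'}=e^{-|s-s'|\omega}$.

Let $m(x)=(\Omega,\psi_0(x)^{1/2})^2>0$. For $U\in\rr$ the Cauchy-Schwarz inequality gives
\[
m(x)\le(\psi_0(x),e^{\Pi(U)})\,(\Omega,e^{-\Pi(U)})=e^{\|U\|^2}\big(\psi_0(x),e^{\Pi(U)-\|U\|^2/2}\big).
\]
Let $0<\beta<\beta_*$. We insert \eqref{FK} in the identity $\ev{\psi_0,\varphi\otimes\Omega}=e^{tE}\ev{\psi_0,e^{-tH}\varphi\otimes\Omega}$ and let $\varphi\ge0$ increase to $e^{\beta x_3}$. Using $v\le0$, Girsanov's theorem and Jensen's inequality, we obtain
\begin{equation}\label{lower}
\int e^{\beta x_3}(\psi_0(x),\Omega)\,dx\ge e^{t(E+\beta^2)}\int e^{\beta x_3}m(x)\exp\Big(-\mathbb E_\beta\big[\tfrac12\|K_t\|^2+\|U_t\|^2\big]\Big)dx .
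\end{equation}
Under $\mathbb E_\beta$ the path is $X_t=x+2\beta te_3+\sqrt2\,\mathsf B_t$. The left side of \eqref{lower} is finite and independent of $t$.

Under $\mathbb E_\beta$, each of $K_t$ and $U_t$ is the sum of a stochastic integral and a drift term. These two parts are orthogonal. Indeed, for fixed $k$ the integrands depend only on $k\cdot\mathsf B$, while the stochastic integral is taken with respect to the components of $\mathsf B$ orthogonal to $k$, which are independent of $k\cdot\mathsf B$. With $n=e_3$ in $\rho$, the It\^o isometry therefore gives
\begin{align*}
\mathbb E_\beta\|K_t\|^2&=8\pi\alpha\Lambda^2t+4\beta^2\int d\rho\int_0^t\!\!\int_0^te^{-|s-s'|\nu}\cos\big(2\beta k_3(s-s')\big)\,ds\,ds',\\
\mathbb E_\beta\|U_t\|^2&\le8\pi\alpha\Lambda+4\beta^2\int\min\{t,|k|^{-1}\}^2\,d\rho .
\end{align*}
The right sides do not depend on $x$. As $t\to\infty$ the second is $O(\log t)$. The first is $2t\,(4\pi\alpha\Lambda^2+\alpha I(\beta))+o(t)$ by dominated convergence, because $1/\nu$ is $\rho$-integrable. So \eqref{lower} implies
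\[
\beta^2\le4\pi\alpha\Lambda^2-E+\alpha I(\beta)\qquad\text{for all }0<\beta<\beta_* .
\]
Since $I(\beta)\le C\beta^2$, it follows that $\beta_*$ is finite for small $\alpha$ and, in view of the lower bound, that $\beta_*\to\beta_0$. By \eqref{Sigma} and the continuity of $I$ we conclude that $\beta_*^2\le\Sigma-E+\alpha I(\beta_0)+o(\alpha)$.
\end{proof}

\appendix
\section{Appendix}

\begin{Lemma}\label{construction}
There are an absolute constant $c_0>0$ and a constant $C$, depending only on $N$, with the following property. For all $\ell\ge1$ and all integers $M\ge1$ with $\kappa=2M/\ell\le\Lambda$, there is a measurable, permutation invariant family $z_0(y)\in\rr$, $y\in\R^{3N}\setminus\{0\}$, that satisfies \eqref{z0a} and \eqref{z0b} with $\eta=e^{-c_0M}$.
\end{Lemma}

\begin{proof}
Choose a real $\vartheta\in C_0^\infty(B(0,4))$ with $\vartheta=1$ on $B(0,3)\subset\R^3$, and let
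\[
\vartheta_y(\xi)=1-\prod_{j=1}^N\big(1-\vartheta(\xi-y_j)\big).
\]
Each connected component $U$ of $\bigcup_jB(y_j,4)$ has diameter at most $8N$. Let $y_U$ be the arithmetic mean of the $y_j$ that lie in $U$. We set
\[
b_y(\xi)=\frac12\curl\Big(\vartheta_y(\xi)\,\frac{y_U}{|y|}\wedge(\xi-y_U)\Big)\qquad\text{for }\xi\in U,
\]
and $b_y=0$ outside the union of the balls. The vector field $b_y$ is smooth, real and divergence free. It is measurable and permutation invariant in $y$. Since $|y_U|\le|y|$, the field $b_y$ and each of its derivatives are bounded in $L^1\cap L^\infty$, uniformly in $y$. On $B(y_j,3)\subset U$ we have $b_y=y_U/|y|$. Hence
\begin{equation}\label{by}
|\hat b_y(k)|\le C(1+|k|)^{-4},\qquad\big|b_y(\xi)-y_j/|y|\big|\le8N/|y|\quad\text{for }|\xi-y_j|\le3 .
\end{equation}

It remains to remove the high frequencies. Let $\varphi$ be a Schwartz function with $\varphi(0)=1$ whose Fourier transform is even, non-negative and supported in the unit ball. Then $\varphi$ is real and $s_0:=\sup_{|\xi|\ge1}|\varphi(\xi)|<1$. Fix $s_1\in(s_0,1)$. The probability density $\varphi_M=\varphi^{2M}/\int\varphi^{2M}$ has its Fourier transform supported in $|k|\le2M$. Since $\varphi\ge s_1$ near the origin,
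\begin{equation}\label{tail}
\int_{|\xi|\ge1}\varphi_M(\xi)\,d\xi\le C(s_0/s_1)^{2M}=:Ce^{-c_0M}.
\end{equation}
We define
\[
a_y(\xi)=(\varphi_M*b_{y/\ell})(\xi/\ell),\qquad[z_0(y)](k)=\frac{|k|^{1/2}\,\hat a_y(k)}{2\sqrt\alpha\,(2\pi)^{3/2}} .
\]
The field $a_y$ is real and divergence free, and $\hat a_y$ is supported in $|k|\le\kappa\le\Lambda$. Thus $z_0(y)\in\rr$, and $\cA_{z_0(y)}=a_y$ by \eqref{classical}. The first bound in \eqref{by} gives \eqref{z0a}. The second one, together with \eqref{tail}, gives \eqref{z0b}.
\end{proof}

\end{document}
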